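\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}

\title[Hessian curves with $(d-2)^2$ ovals]{An elementary construction of Hessian curves with $(d-2)^2$ ovals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write down a polynomial of degree $d$ in two variables whose Hessian
curve is smooth and consists of exactly $(d-2)^2$ ovals. This gives a
short proof of a theorem stated by Bertrand and Brugall\'e. It rests on
one linear relation for $2\times 2$ matrices, and does not use Viro's
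Patchworking Theorem.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{Hessian curve} of a real polynomial $Q(X,Y)$ is the zero set of
$$\Hess(Q)=Q_{XX}Q_{YY}-Q_{XY}^2 .$$
It is the projection to the plane of the parabolic curve of the graph
of $Q$. Arnold's problem \cite[2001-1]{Arn} asks how many compact
components it can have when $Q$ has degree $d$. Harnack's inequality
gives the upper bound $(2d-5)(d-3)+1$.

Ortiz-Rodr\'iguez \cite{Rod} obtained $\frac{(d-1)(d-2)}{2}$ ovals from
products of affine functions. With Sottile \cite{RS}, she found
examples with $4$, $8$ and $11$ ovals in degrees $4$, $5$ and $6$.
Bertrand and Brugall\'e \cite{BB} doubled the asymptotic lower bound by
means of Viro's patchworking \cite{Vir}. Theorem 1.1 of the arXiv
version of their note states that for $d\ge4$ there is a smooth Hessian
curve with $(d-2)^2$ compact components. However, their list of pieces
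contains $X^{d-1}Y^2(1+X+Y)$, which has degree $d+2$, and later papers
\cite{ACG,Gua} quote their result with $(d-4)^2$ components. This note
proves the statement with $(d-2)^2$, in the following explicit form.

\begin{thm}\label{theorem}
Let $d\ge 3$. If $t>0$ is small enough, and $\varepsilon>0$ is small
enough in terms of $t$, then the Hessian curve of the degree $d$ polynomial
$$Q_d(X,Y)=\varepsilon(X^2+Y^2)+
\sum_{\substack{i,j\ge 1\\ i+j\le d}}t^{\,i^2+ij+j^2}X^iY^j$$
is smooth and compact in $\RR^2$, and has exactly $(d-2)^2$ connected
components.
\end{thm}

Section \ref{glue} compares the sizes of the monomials of $Q_d$, and
Theorem \ref{theorem} is proved in section \ref{proof}. The plan is
due to Bertrand and Brugall\'e: each triangle of a triangulation should
contribute one oval, and the edges should keep these ovals apart. The
parameter $t$ and the rescalings come from Viro's method. The honeycomb
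triangulation (see \cite{BJMS}), its quadratic height function and the
corresponding degeneration of the Veronese surface into planes (see
\cite{GKZ}) are also standard; the little that we need about them is
proved below.

The simplification comes from gluing the Hessian \textit{matrices}
rather than their determinants. These matrices depend linearly on the
polynomial. As a result, a single linear relation deals with the edges,
and each oval is located by two linear equations. This replaces the
Newton polytopes of products, the discriminant computations and the
Patchworking Theorem used in \cite{BB}. The argument also allows the
pieces to be singular or tangent to the axes. Hence we can use the
simplest triangulation, including its triangles along the lines $i=1$
and $j=1$, which account for the difference between $(d-4)^2$ and
$(d-2)^2$.

As in \cite{BB}, there is a consequence for projective surfaces.

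\begin{cor}
In each degree $d\ge 3$, some smooth real surface in $\RR P^3$ has a
smooth parabolic curve with at least $d(d-2)^2$ connected components.
\end{cor}

\begin{proof}
Let $R(Z)$ have degree $d$ and $d$ simple real roots. By
\cite[Theorem 5]{Rod}, as quoted in \cite{BB}, $k$ ovals of the Hessian
curve of $Q$ give $dk$ components of the parabolic curve of the surface
$R(Z)=\eta\, Q(X,Y)$ when $\eta$ is small. Apply this to $Q_d$, and
take a small generic perturbation of the surface.
\end{proof}

\section{Gluing of Hessian matrices}\label{glue}

Let $\Delta$ be the triangle $\{i\ge1,\ j\ge1,\ i+j\le d\}$, and let
$V=\Delta\cap\ZZ^2$. The lines on which $i$, $j$ or $i+j$ is an integer
cut $\Delta$ into $(d-2)^2$ triangles. Denote this triangulation by
$\tau$, and call an edge of $\tau$ \textit{exceptional} if it lies on
the line $i=1$ or on the line $j=1$. Put $\nu(i,j)=i^2+ij+j^2$, and for
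$e=(i,j)\in V$ put
$$m_e=t^{\nu(e)}X^{i-1}Y^{j-1},\qquad
M_e=\begin{pmatrix} i(i-1)& ij\\ ij& j(j-1)\end{pmatrix}.$$
Then $Q_d=P+\varepsilon(X^2+Y^2)$ with $P=XY\sum_{e\in V}m_e$.
Differentiating term by term gives
\begin{equation}\label{matrix}
M:=\sum_{e\in V}m_eM_e=
\begin{pmatrix} \frac XY P_{XX}& P_{XY}\\[2pt] P_{XY}& \frac YX P_{YY}\end{pmatrix},
\qquad\text{so}\qquad \Hess(P)=\det M .
\end{equation}

The vertices of a triangle $T$ of $\tau$ will always be written $a$,
$b=a+\sigma(1,0)$ and $c=a+\sigma(0,1)$, where $\sigma=\pm1$. We attach
to $T$ the coordinates
$$u=m_b/m_a=t^{\nu(b)-\nu(a)}X^\sigma,\qquad
v=m_c/m_a=t^{\nu(c)-\nu(a)}Y^\sigma .$$

Let $\|m\|$ be the Euclidean norm of $m=(m_e)_{e\in V}$. Note that
$\|m\|\ge m_{(1,1)}=t^3$. Given positive numbers $t_n\to0$ and points
$p_n\in\RR^2$, the values of $m/\|m\|$ at $(t_n,p_n)$ converge along a
subsequence to a unit vector $\mu=(\mu_e)_{e\in V}$. We call $\mu$ a
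\textit{limit vector}.

\begin{prop}\label{monomials}
\begin{enumerate}
\item[(i)] If $T$ is a triangle of $\tau$ and $e=a+\sigma(k,l)\in V$ is
not a vertex of $T$, then $m_e/m_a=t^wu^kv^l$ for an integer $w\ge1$.
\item[(ii)] The support of a limit vector is contained in a triangle of
$\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The formula holds with
$w=\nu(k,l)-k-l=\binom k2+\binom l2+\binom{k+l}2$, where
$\binom n2=n(n-1)/2$. This is positive unless $k$, $l$ and $k+l$ all
lie in $\{0,1\}$, that is, unless $e\in\{a,b,c\}$.

(ii) Let $e,e'\in V$ be distinct and not joined by an edge. Their
midpoint is a vertex of $\tau$ or the midpoint of an edge. Hence
$e+e'=f+f'$ with $f,f'\in V$ and $\nu(f-f')\le1<\nu(e-e')$. By the
parallelogram law,
$$m_em_{e'}=t^{(\nu(e-e')-\nu(f-f'))/2}\,m_fm_{f'},$$
so $\mu_e\mu_{e'}=0$. Thus the points of the support are pairwise
joined by edges.
\end{proof}

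\section{Construction}\label{proof}

We look first at the edges of $\tau$, then at its triangles. A
\textit{scalar} matrix is a multiple of the identity, possibly zero.

\begin{lemma}\label{edges}
Let $[e,f]$ be an edge of $\tau$, and let $N=xM_e+yM_f$ with
$(x,y)\in\RR^2\setminus\{0\}$. Then $N$ is not scalar. If the edge is
not exceptional, then $\det N<0$.
\end{lemma}

\begin{proof}
The matrix $M_{(i,j)}$ is proportional to
$\left(\begin{smallmatrix}r&1\\1&s\end{smallmatrix}\right)$, where
$i-rj=j-si=1$ and $rs<1$. These equations determine $(i,j)$ from
$(r,s)$, so $M_e$ and $M_f$ are not proportional. Hence
$N=\left(\begin{smallmatrix}\alpha&\beta\\ \beta&\gamma\end{smallmatrix}\right)$
is not zero. If the edge is exceptional, then $\alpha\gamma=0$, and so
$N$ is not scalar.

Otherwise $e$ and $f$ are among $(k,l)$, $(k-1,l)$, $(k,l-1)$ for some
$k,l\ge2$. The matrices attached to these three points all satisfy the
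linear relation
\begin{equation}\label{relation}
2\beta=\frac{l}{k-1}\,\alpha+\frac{k}{l-1}\,\gamma ,
\end{equation}
hence so does $N$. Since $(A+B)^2\ge4AB$, we get
$\beta^2\ge\frac{kl}{(k-1)(l-1)}\,\alpha\gamma$. If we had
$\alpha\gamma\ge\beta^2$, this would force $\alpha\gamma=\beta=0$, and
then $N=0$ by \eqref{relation}. So $\det N<0$, and in particular $N$ is
not scalar.
\end{proof}

For a triangle $T$ of $\tau$, put $N_T(u,v)=M_a+uM_b+vM_c$ and
$h_T=\det N_T$.

\begin{lemma}\label{pieces}
\begin{enumerate}
\item[(i)] The two affine equations which express that $N_T(u,v)$ is
scalar have a unique solution. At this point, $uv\ne0$ and $h_T\ge0$.
\item[(ii)] The quadratic part of $h_T$ is negative definite. For small
$\delta>0$, the filled ellipse $D_T=\{h_T\ge-\delta\}$ meets the axis
$u=0$ only if $[a,c]$ is exceptional, and the axis $v=0$ only if
$[a,b]$ is exceptional.
\end{enumerate}
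\end{lemma}

\begin{proof}
The edge $[b,c]$ is never exceptional. Lemma \ref{edges} for this edge
shows that the linear part of the system in (i) is invertible, and that
$\det(uM_b+vM_c)$ is negative definite. A scalar matrix has nonnegative
determinant. Finally, Lemma \ref{edges} for $[a,c]$ and $[a,b]$ shows
that $N_T$ is not scalar on either axis, and that the maximum of $h_T$
on an axis is negative unless the corresponding edge is exceptional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem}]
Fix the ellipses $D_T$. If $D_T$ meets the axis $u=0$, then $a$ lies on
the line $i=1$. In that case $\sigma=1$, the monomial $m_a$ does not
involve $X$, and $k\ge0$ in Proposition \ref{monomials}(i). The same
holds for the axis $v=0$, with $Y$ and $l$. So in all cases the
coordinates $(u,v)$ identify $D_T$ with a compact disc $D_T(t)$ of the
$(X,Y)$-plane on which $m_a\ne0$, and the monomials $u^kv^l$ have no
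pole on $D_T$. By Proposition \ref{monomials}(i),
\begin{equation}\label{local}
M/m_a=N_T(u,v)+t\,E_T(t,u,v),
\end{equation}
where $E_T$ is a polynomial in $t$ whose coefficients are smooth
matrix-valued functions on $D_T$.

\smallskip
\textit{For small $t$, the discs $D_T(t)$ are pairwise disjoint.}
Let $t_n\to0$ and $p_n\in D_T(t_n)$. By Proposition
\ref{monomials}(i), a limit vector of this sequence vanishes outside
$\{a,b,c\}$, and $(\mu_a,\mu_b,\mu_c)$ is proportional to $(1,u,v)$ for
some $(u,v)\in D_T$. By Lemma \ref{pieces}(ii), its support consists of
$a,b,c$, or of the ends of an exceptional edge, or of the corner
$(1,1)$ of $\Delta$. In each case $T$ is the only triangle containing
this support. So the points $p_n$ cannot also lie in the discs of a
second triangle.

\smallskip
\textit{For small $t$, we have $\Hess(P)\le-t\|m\|^2$ outside the discs.}
If not, there are $t_n\to0$ and points $p_n$ outside the discs at which
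the inequality fails. By \eqref{matrix}, a limit vector then satisfies
$\det\sum\mu_eM_e\ge0$. It is supported on a triangle $T$ by
Proposition \ref{monomials}(ii), and $\mu_a\ne0$ by Lemma \ref{edges}
for $[b,c]$. Along a subsequence, the coordinates $(u,v)$ of $p_n$
therefore tend to $(\mu_b/\mu_a,\mu_c/\mu_a)$. At this point $h_T\ge0$,
so it is interior to $D_T$, a contradiction.

\smallskip
\textit{Each disc contains exactly one oval.}
Fix $t$ small enough for the two claims above, and for the following
two properties to hold for every $T$.
\begin{enumerate}
\item[(a)] As a function of $(u,v)$, the quotient $\Hess(P)/m_a^2$ is
negative on $\partial D_T$, and its second derivative is negative
definite on $D_T$.
\item[(b)] There is a point $p_T\in D_T(t)$ with $XY\neq0$ at which $M$
is scalar.
\end{enumerate}
Property (a) holds for small $t$ by Lemma \ref{pieces}(ii), since by
\eqref{local} the quotient tends to $h_T$ in $C^2(D_T)$. Property (b)
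follows from \eqref{local}, Lemma \ref{pieces}(i) and the implicit
function theorem.

By \eqref{matrix}, the Hessian matrix of $P$ at $p_T$ is a multiple of
$\diag(Y/X,X/Y)$, so it is either definite or zero. In both cases,
adding $\diag(2\varepsilon,2\varepsilon)$ gives a definite matrix when
$\varepsilon>0$ is small. Thus $\Hess(Q_d)>0$ at $p_T$. For small
$\varepsilon$, property (a) also holds for $\Hess(Q_d)/m_a^2$. This
function is then concave on $D_T$, positive at $p_T$ and negative on
$\partial D_T$. On each segment from $p_T$ to $\partial D_T$ it has a
single zero, which is simple. So its zero set in $D_T$ is one smooth
oval.

Finally, $\Hess(Q_d)-\Hess(P)=2\varepsilon(P_{XX}+P_{YY})+4\varepsilon^2$
has degree at most $d-2$, so it is a linear combination of the $m_e$
with coefficients $O(\varepsilon)$. Since $\|m\|\ge t^3$, it is smaller
than $t\|m\|^2$ on all of $\RR^2$ when $\varepsilon$ is small. Hence
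$\Hess(Q_d)<0$ outside the discs, and the Hessian curve consists of one
oval for each of the $(d-2)^2$ triangles of $\tau$.
\end{proof}

\begin{rem}
The curve can be made smooth in $\CC^2$ as well. Let $H$ be the Hessian
matrix of $Q_d$. Adding a quadratic form to $Q_d$ adds a constant
symmetric matrix $S$ to $H$, and the map $(p,S)\mapsto H(p)+S$ is a
submersion. By the algebraic Sard theorem, for $S$ outside a proper
algebraic subset, the map $H+S$ on $\CC^2$ misses $0$ and is transverse
to the rest of the cone $\det=0$. If such an $S$ is chosen real and
small, the last two paragraphs of the proof show that there are still
exactly $(d-2)^2$ ovals.
\end{rem}

\begin{thebibliography}{BJMS}

\bibitem[ACG]{ACG}
F.~Aroca, A.~Camacho-Calder\'on and M.~G\'omez-Morales,
\textit{Transversal special parabolic points in the graph of a
polynomial obtained under Viro's patchworking}, arXiv:1805.07326.

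\bibitem[Arn]{Arn}
V.~I.~Arnold, \textit{Arnold's Problems}, Springer, Berlin, 2004.

\bibitem[BB]{BB}
B.~Bertrand and E.~Brugall\'e,
\textit{On the number of connected components of the parabolic curve},
arXiv:0904.4652; C. R. Math. Acad. Sci. Paris \textbf{348} (2010),
287--289.

\bibitem[BJMS]{BJMS}
S.~Brodsky, M.~Joswig, R.~Morrison and B.~Sturmfels,
\textit{Moduli of tropical plane curves}, arXiv:1409.4395.

\bibitem[GKZ]{GKZ}
I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky,
\textit{Discriminants, Resultants, and Multidimensional Determinants},
Birkh\"auser, Boston, 1994.

\bibitem[Gua]{Gua}
M.~A.~Guadarrama-Garc\'ia,
\textit{On the non-existence of certain real algebraic surfaces},
arXiv:2510.04025.

\bibitem[OR]{Rod}
A.~Ortiz-Rodr\'iguez,
\textit{Quelques aspects sur la g\'eom\'etrie des surfaces
alg\'ebriques r\'eelles}, Bull. Sci. Math. \textbf{127} (2003),
149--177.

\bibitem[ORS]{RS}
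A.~Ortiz-Rodr\'iguez and F.~Sottile,
\textit{Real Hessian curves}, arXiv:math/0504040.

\bibitem[Vir]{Vir}
O.~Ya.~Viro,
\textit{Gluing of plane real algebraic curves and constructions of
curves of degrees 6 and 7}, in Topology (Leningrad, 1982), Lecture
Notes in Math. \textbf{1060}, Springer, Berlin, 1984, 187--200.

\end{thebibliography}

\end{document}
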